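\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\M}{{\cal M}}
\newcommand{\pf}{\noindent{\sl Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}
\title{Regular embeddings of generalised Paley graphs and other vertex-primitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that every orientably regular embedding of a connected generalised Paley graph is a generalised Paley map, with no restriction on the order or the valency. This solves a problem left open by Jones. The non-orientable regular embeddings of these graphs are the Petrie duals of the reflexible generalised Paley maps. More generally, we show that every orientably regular embedding of a vertex-primitive graph of prime power order is a balanced Cayley map for an elementary abelian group, and that the non-orientable regular embeddings again arise by Petrie duality. An example shows that the hypothesis on the order cannot be omitted.
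\end{abstract}

\section{Introduction}

An embedding of a graph in an oriented surface is {\sl orientably regular\/} if its orientation-preserving automorphisms permute the arcs transitively. An embedding in any surface is {\sl regular\/} if its automorphisms permute the flags transitively. Such embeddings have been classified for complete graphs~\cite{JJ} and Hamming graphs~\cite{JH, JK}, among other families. Here we classify them for all the generalised Paley graphs of Lim and Praeger~\cite{LP}.

The graph $P_q^{(n)}$ has the field $F_q$ as its vertex set, where $q=p^e$, and two vertices are adjacent when their difference is an $n$-th root of unity. In~\cite{JP} Jones constructed $\phi(n)/e$ orientably regular embeddings of it, the generalised Paley maps. He proved that there are no others if $(q-1)/(p-1)$ divides $n$, and left the general case open. His proof needs the automorphism group of the graph to lie in $A\Gamma L_1(q)$. This also holds when $q$ is large compared with $(q-1)/n$, by a recent theorem of Ponomarenko~\cite{Pon}, but it fails for infinitely many generalised Paley graphs. Those which are Hamming graphs are covered by~\cite{JH, JK}. In another direction, \cite{JLSW, JP, JM} study maps whose own automorphism groups are primitive or quasiprimitive on the vertices. Those results do not settle the problem, since a primitive group of graph automorphisms may have imprimitive arc-transitive subgroups.

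In \S 2 we describe the maps we need. In Theorem~3.1 we assume only that a graph has prime power order and that its full automorphism group is primitive on the vertices. We show that its orientably regular embeddings are all Cayley maps defined by linear transformations of a single vector space, and that its non-orientable regular embeddings are obtained from these by Petrie duality. In Theorem~4.1 we use this to remove the divisibility hypothesis from Jones's theorem, and to determine the non-orientable regular embeddings of every $P_q^{(n)}$. In \S 5 we note a consequence for Galois orbits.

The proofs depend on the classification of finite simple groups, through results of Guralnick~\cite{Gur}, Feit and Jones~\cite{Fei, JC}, and Muzychuk~\cite{Mu1}. Proposition~4.3 avoids this dependence in a range which includes that of Jones's theorem.

\section{Linear Cayley maps}

Graphs are finite, simple and connected, and surfaces are compact and without boundary. Isomorphisms of oriented maps preserve orientation. A graph $\Gamma$ is {\sl vertex-primitive\/} if $\Aut\,\Gamma$ acts primitively on its vertices.

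We recall some standard facts (see~\cite{JP, JM}). If $\M$ is an orientably regular embedding of $\Gamma$, then $\Aut^+\M\le\Aut\,\Gamma$. The stabiliser of a vertex is generated by a rotation $x$, which permutes the neighbours in a single cycle. If $\M$ is a regular embedding of valency $n\ge 3$, then $\Aut\,\M\le\Aut\,\Gamma$, and this group is generated by involutions $r_0,r_1,r_2$. Here $\langle r_1,r_2\rangle\cong D_n$ is the stabiliser of a vertex, with rotation $x=r_1r_2$. The stabiliser of an incident edge is $\langle r_0,r_2\rangle\cong C_2\times C_2$, and $r_2$ fixes both its ends. The map is orientable if and only if $\langle r_1r_2,r_0r_2\rangle\ne\Aut\,\M$. The orientable regular maps are the {\sl reflexible\/} orientably regular maps.

Replacing $r_0$ with $r_0r_2$ gives the {\sl Petrie dual\/} of $\M$, a regular embedding of the same graph whose faces are the Petrie polygons of $\M$. This operation is an involution. The Petrie dual of an orientable map is orientable if and only if the graph is bipartite.

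Let $V$ be a vector space of dimension $e$ over $F_p$, with translation group $T$, and let $S=-S$ be a spanning set of $n$ non-zero vectors. The Cayley graph ${\rm Cay}(V,S)$ joins each $v\in V$ to the vertices $v+s$ with $s\in S$. Suppose that $x\in GL(V)$ permutes $S$ in a single cycle. The rotations $v+s\mapsto v+sx$ then define an orientably regular embedding $\M(V,S,x)$ of this graph, with orientation-preserving automorphism group $T\rtimes\langle x\rangle$. We call it a {\sl linear Cayley map}. These are the regular balanced Cayley maps~\cite{SS} for elementary abelian groups, which are enumerated in~\cite{DYL}.

A permutation commuting with a full cycle is a power of it. Since $S$ spans $V$, it follows that
\[-1\in\langle x\rangle.\eqno(2.1)\]

\begin{lemma}
Two linear Cayley maps $\M(V,S,x)$ and $\M(V,S',x')$ are isomorphic if and only if $x$ and $x'$ have the same characteristic polynomial.
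\end{lemma}

\pf Let $f$ be the characteristic polynomial of $x$. Any $s\in S$ generates $V$ as an $F_p[x]$-module. We can therefore identify $V$ with $F_p[t]/(f)$ so that $s=1$ and $x$ is multiplication by $t$. Thus $f$ determines the map.

Conversely, the map determines its group together with the generators $x$ and $y:v\mapsto s-v$. The subgroup $T$ is the normal closure of $y$ if $p=2$, and of $x^{n/2}y$ if $p>2$. The map therefore determines the action of $x$ on $T\cong V$, and hence $f$. \qed

\noindent{\bf Example 2.1. Generalised Paley maps.} As in~\cite{JP}, call $q=p^e$ and $n$ an {\sl admissible pair\/} if $p$ has multiplicative order $e$ mod~$(n)$, and $n$ is even when $p>2$. If $S$ is the subgroup of order $n$ in $F_q^*$, these conditions say that $S=-S$ and that $S$ spans $F_q$. Then $P_q^{(n)}={\rm Cay}(F_q,S)$. Taking $x$ to be multiplication by a generator $s$ of $S$ gives the generalised Paley map $\M_q(s)$. By Lemma~2.1 there are $\phi(n)/e$ of these maps. They are reflexible if and only if $-1$ is a power of $p$ mod~$(n)$, and for $n\ge 2$ their Petrie length is $2p$~\cite[\S 2]{JP}. Since $x$ acts irreducibly, $T\rtimes\langle x\rangle$ is primitive, so $P_q^{(n)}$ is vertex-primitive.

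\medskip

\noindent{\bf Example 2.2. Hamming maps.} Let $m$ be a power of $p$, let $V=F_m^d$, and let $S$ consist of the vectors with exactly one non-zero coordinate. Then ${\rm Cay}(V,S)$ is the Hamming graph $H(d,m)$. Jones~\cite{JH} has shown that if $m>2$ then every orientably regular embedding of $H(d,m)$ is isomorphic to $\M(V,S,x)$ for some monomial matrix $x$. Jones and Kwon~\cite[Theorem~1.1]{JK} have shown that $H(d,m)$ has no non-orientable regular embedding for any prime power $m\ge 5$.

\section{Vertex-primitive graphs}

\begin{thm}
Let $\Gamma$ be a vertex-primitive graph of order $p^e$, with $p$ prime, which has a regular or an orientably regular embedding. Then $\Gamma$ can be identified with a Cayley graph ${\rm Cay}(V,S)$, where $V=F_p^e$, so that the following hold.
\begin{itemize}
\item[\rm(a)] The orientably regular embeddings of $\Gamma$ are, up to isomorphism, the maps $\M(V,S,x)$, where $x$ ranges over the elements of $GL(V)$ permuting $S$ in a single cycle.
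\item[\rm(b)] If $p^e>2$, the non-orientable regular embeddings of $\Gamma$ are the Petrie duals of the reflexible maps in {\rm (a)}.
\end{itemize}
\end{thm}

\pf Let $n$ be the valency. If $n=1$ then $\Gamma=K_2$. If $n=2$ then $\Gamma$ is a cycle of odd prime length, whose only embeddings are the spherical one and its Petrie dual in the projective plane. The result holds in these cases, so let $n\ge 3$.

By primitivity $\Gamma$ is not bipartite, so the Petrie dual of any reflexible embedding is non-orientable. Put $A=\Aut\,\Gamma$. The given embedding shows that each vertex stabiliser in $A$ contains an element permuting the neighbours in a single cycle.

\begin{lemma}
Either $A$ is of affine type, or $\Gamma\cong H(d,m)$ for some $d\ge 1$ and some power $m\ge 5$ of $p$.
\end{lemma}

\pf Suppose that $A$ is not affine. Primitive groups of diagonal or twisted wreath type cannot have prime power degree. By the O'Nan--Scott Theorem~\cite{LPS}, the vertex set is therefore $\Delta^d$ for some $d\ge 1$, and
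\[\Sigma^d\le A\le Y\wr S_d\]
in the product action, with $A$ transitive on the coordinates. Here $Y$ is an almost simple primitive group on $\Delta$ with socle $\Sigma$, and $m=|\Delta|\ge 5$ is a power of $p$.

Guralnick~\cite[Corollary~2]{Gur} has shown that a non-abelian simple transitive group of prime power degree is doubly transitive, unless it is $PSU_4(2)$ of degree $27$. In the exceptional case the subdegrees are $1,10$ and $16$. Moreover $Y\le W(E_6)$ in that case, so a point stabiliser $Y_\delta$ lies in $W(D_5)\cong 2^4{:}S_5$, which has no element of order $10$ or $16$.

Let $o=(\delta,\ldots,\delta)$, let $v$ be a neighbour of $o$, and let $I$ be the set of coordinates in which $v$ differs from $o$. The orbit of $v$ under the normal subgroup $\Sigma_\delta^d$ of $A_o$ can be identified with $B=\prod_{i\in I}\Delta_i$. Each $\Delta_i$ is an orbit of $\Sigma_\delta$ on $\Delta\setminus\{\delta\}$, so $|\Delta_i|\ge 4$. Since $B$ is a block for $A_o$ on the neighbours of $o$, a suitable power $g$ of the rotation at $o$ permutes $B$ in a single cycle. This element also acts on $I$, and on the disjoint union of the sets $\Delta_i$.

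Let $J$ be a cycle of $g$ on $I$, of length $l$, and let $a=|\Delta_i|$ for $i\in J$. Then $g$ induces a single cycle on $\prod_{i\in J}\Delta_i$, so every cycle of $g^l$ on this product has length at least $a^l/l$. Choose $i\in J$ and $u\in\Delta_i$, and consider the point of the product with coordinates $u,ug,\ldots,ug^{l-1}$. Since $g$ commutes with $g^l$, these coordinates lie in cycles of $g^l$ of equal length, and this length is at most $a$. Hence $a^l/l\le a$, which forces $l=1$.

Thus $g$ fixes each $i\in I$, and acts on $\Delta_i$ as a full cycle induced by an element of $Y_\delta$. This excludes $PSU_4(2)$, so $\Delta_i=\Delta\setminus\{\delta\}$ for all $i\in I$. Then $g$ has order $m-1$ on $B$, while $|B|=(m-1)^{|I|}$, so $|I|=1$. Since $A_o$ is transitive on the coordinates and on the neighbours of $o$, these neighbours are precisely the points differing from $o$ in one coordinate. Hence $\Gamma\cong H(d,m)$. \qed

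In the second case of Lemma~3.2 the theorem follows from the results quoted in Example~2.2. We may therefore assume that $A=T\rtimes L$, where the vertex set is $V=F_p^e$ and $L=A_0$ is an irreducible subgroup of $GL(V)$. Then $\Gamma={\rm Cay}(V,S)$, where $S$ is the set of neighbours of $0$, and $L$ acts faithfully on $S$.

We will show that the automorphism group of every embedding under consideration contains $T$. Two lemmas are needed when $p=2$. The first is a known type of result (compare~\cite{Mor}), and we include a direct proof.

\begin{lemma}
Let $N$ act on a set $B$ of even cardinality, either as the symmetric group or as $PSL_d(w)$ on the points of a projective space. Then every non-zero $N$-submodule $X$ of $F_2^B$ contains the constant function $1$.
\end{lemma}

\pf Suppose first that $N$ is the symmetric group and that $f\in X$ is not constant. Adding to $f$ its image under a suitable transposition gives the indicator function of a pair. Hence $X$ contains the indicator functions of all pairs, and $1$ is a sum of these.

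In the projective case $w$ is odd and $d$ is even, since $|B|=1+w+\cdots+w^{d-1}$. Given a complete flag $\emptyset=\Pi_0\subset\Pi_1\subset\cdots\subset\Pi_d=B$ of subspaces and a vector $\lambda\in F_2^d$, let $f_\lambda$ be the function with value $\lambda_i$ on $\Pi_i\setminus\Pi_{i-1}$. Since $N$ is transitive on complete flags, the subspace $\Lambda=\{\lambda\mid f_\lambda\in X\}$ does not depend on the flag.

Choose $f\in X$ and a flag with $f(\Pi_1)=1$. The unitriangular group of this flag has odd order, and its orbits are the sets $\Pi_i\setminus\Pi_{i-1}$. The sum of the images of $f$ under this group is therefore some $f_\lambda$ with $\lambda_1=1$. Thus $\Lambda\ne 0$.

Now let $\lambda\in\Lambda$ and $1\le i<d$. Add together the functions $f_\lambda$ for the $w+1$ flags which agree with a given flag except possibly in $\Pi_i$. The sum equals $\lambda_i+w\lambda_{i+1}=\lambda_i+\lambda_{i+1}$ on $\Pi_{i+1}\setminus\Pi_{i-1}$, and vanishes elsewhere. Adding it to $f_\lambda$ transposes $\lambda_i$ and $\lambda_{i+1}$. Hence $\Lambda$ is invariant under $S_d$, so it contains $(1,\ldots,1)$ by the first case. \qed

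\begin{lemma}
Let $p=2$, and let $B\subseteq S$ be a block for $L$ which is minimal subject to $a=|B|>1$, allowing $B=S$. Then $a$ is odd.
\end{lemma}

\pf Let $N$ be the kernel of the action of $L$ on the images of $B$. These images are the orbits of the subgroup of order $a$ in a regular cyclic subgroup of $L$. The group $N^B$ induced by $N$ on $B$ therefore contains an $a$-cycle. It is normal in the primitive group $L_B^B$ induced by the stabiliser of $B$.

Suppose that $a$ is even. By~\cite{Fei, JC}, a primitive group of even degree containing a full cycle is a symmetric group, or lies between $PGL_d(w)$ and $P\Gamma L_d(w)$ acting on projective points. In the first case, which includes $PGL_2(3)=S_4$, the group $N^B$ contains an odd permutation and is the symmetric group. Otherwise it contains the socle $PSL_d(w)$. By Lemma~3.3, the constant functions form the only simple $N$-submodule of $F_2^B$.

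By Clifford's Theorem the dual space $V^*$ is a semisimple $N$-module, so the same is true of its image under the restriction map $V^*\to F_2^B$. Every linear function on $V$ is therefore constant on $B$, contradicting $|B|>1$. \qed

\begin{lemma}
Let $G\le A$ be vertex-transitive, and suppose that $G_0$ has a cyclic subgroup $C$ of index at most $2$ acting regularly on $S$. Then $T\le G$.
\end{lemma}

\pf Suppose that $p>2$. By $(2.1)$, $G$ contains $v\mapsto -v$. By transitivity it contains all the conjugates $v\mapsto 2b-v$, where $b\in V$, and their products give all the translations.

Now let $p=2$. Take $B$ and $a$ as in Lemma~3.4, and let $Z$ be the subgroup of order $a$ in $C$. Its orbits on $S$ are the images of $B$. The sums of the vectors in these orbits span an $L$-invariant subspace fixed pointwise by $Z\ne 1$. By irreducibility this subspace is $0$. Since $S$ spans $V$, we have
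\[\sum_{z\in Z}z=0\quad\hbox{in }{\rm End}\,V.\eqno(3.1)\]

Let $K$ be the image of $G$ in $A/T=L$. It contains $C$, and $|K:C|$ is a power of $2$. Thus $K$ is the product of a Sylow $2$-subgroup and the odd part $C^*$ of $C$, so it is soluble by the Kegel--Wielandt Theorem~\cite[\S VI.4]{Hup}. Let $R=O_2(K)$. The Fitting subgroup of $K/R$ has odd order, so it lies in the Hall subgroup $RC^*/R$. It contains its own centraliser, so it equals this cyclic group. Since $Z\le C^*$, it follows that $RZ$ is normal in $K$.

We claim that $R$ centralises $Z$. The orbits of $R$ on $S$ are blocks for $C$, so they are the orbits of a $2$-subgroup $D\le C$. Let $g\in R$, $z\in Z$ and $s\in S$. Write $sg=sd$ and $szg=szd'$ with $d,d'\in D$. Since $g$ permutes the orbits of $Z$, we have $d'd^{-1}\in Z\cap D=1$. Hence $szg=sdz=sgz$, as claimed. Thus $Z$ is characteristic in $RZ=R\times Z$, and so normal in $K$.

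Let $U\le V$ be the subspace corresponding to $G\cap T$. The inverse image $(G\cap T)Z$ of $Z$ is normal in $G$, so its orbits on $V$ all have the same size. The orbit of $0$ is $U$, so the orbits are the cosets of $U$, and $Z$ acts trivially on $V/U$. By $(3.1)$, multiplication by the odd integer $a$ annihilates $V/U$. Hence $U=V$. \qed

We can now complete the proof of Theorem~3.1. Let $\M$ be an orientably regular embedding of $\Gamma$, with rotation $x$ at $0$. Then $x\in L\le GL(V)$, and $T\le\Aut^+\M$ by Lemma~3.5. The rotation at each vertex is therefore the translate of that at $0$, so $\M=\M(V,S,x)$. This proves (a).

Let $\M$ be a non-orientable regular embedding. Choose the generators $r_i$ at the vertex $0$ and an edge $\{0,s\}$, and put $x=r_1r_2$. By Lemma~3.5, $\Aut\,\M$ contains $T\langle x\rangle$ with index $2$. By $(2.1)$ this subgroup contains $y:v\mapsto s-v$, which reverses the chosen edge, so $y=r_0$ or $y=r_0r_2$. Since $\langle x,y\rangle\ne\Aut\,\M$ and $\M$ is non-orientable, we must have $y=r_0$. The Petrie dual of $\M$ is then orientable, so it is a reflexible map in (a). This proves (b). \qed

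Together with Lemma~2.1, this shows that the orientably regular embeddings of $\Gamma$ correspond bijectively to the characteristic polynomials of the linear transformations permuting $S$ in a single cycle. We do not attempt to list all the graphs which occur.

A cycle of length $9$ shows that primitivity is needed in Theorem~3.1. The following example shows that the hypothesis on the order is also needed.

\medskip

\noindent{\bf Example 3.1.} Let $E=PSL_2(64)$, with maximal subgroup $Q=PSL_2(4)\cong A_5$ of index $4368$. Let $W\cong Q^{4368}$ be the group of functions $f:E\to Q$ satisfying $f(gh)=h^{-1}f(g)h$ for all $g\in E$ and $h\in Q$. Let $E$ act on $W$ by $f^u(g)=f(ug)$. The twisted wreath product $W\rtimes E$ is primitive on $W$ by~\cite[Lemma~4.7A]{DM}.

Let $R$ be the stabiliser in $E$ of a point of $F_{64}\setminus F_4$ on the projective line. This point has degree $3$ over $F_4$, so $R\cap Q=1$. Choose an involution $t\in Q$. Define $f(uh)=h^{-1}th$ for $u\in R$ and $h\in Q$, and put $f=1$ outside $RQ$. Then $f$ is an involution in $W$. Its stabiliser in $E$ is $R$, since $R$ is maximal and $RQ\ne E$. Its orbit $S$ therefore consists of $65$ involutions, permuted regularly by a cyclic subgroup $C_{65}$ of $E$, and they generate $W$ by primitivity. Thus ${\rm Cay}(W,S)$ is a vertex-primitive graph of order $60^{4368}$, and it has an orientably regular embedding with group $W\rtimes C_{65}$.

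\section{Embeddings of generalised Paley graphs}

\begin{thm}
Let $q=p^e$ and $n$ be any admissible pair.
\begin{itemize}
\item[\rm(a)] The orientably regular embeddings of $P_q^{(n)}$ are, up to isomorphism, the $\phi(n)/e$ generalised Paley maps $\M_q(s)$, where $s$ has order $n$ in $F_q^*$.
\item[\rm(b)] If $q>2$ and $-1$ is a power of $p$ {\rm mod}~$(n)$, then $P_q^{(n)}$ has exactly $\phi(n)/e$ non-orientable regular embeddings. They are the Petrie duals of the maps in {\rm (a)}, of type $\{2p,n\}$ and Euler characteristic $q(1-\frac{n}{2}+\frac{n}{2p})$. Otherwise it has none.
\end{itemize}
\end{thm}

\pf Identify $P_q^{(n)}$ with ${\rm Cay}(V,S)$ as in Theorem~3.1. A generalised Paley map is then isomorphic to $\M(V,S,c)$ for some $c$, which acts irreducibly on $V$ by Lemma~2.1. Any other orientably regular embedding has the form $\M(V,S,x)$. The main step is to show that $x$ is also irreducible.

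\begin{lemma}
Let $c,x\in GL(V)$ each permute a spanning set $S$ of $V=F_p^e$ in a single cycle. If $c$ acts irreducibly on $V$, then so does $x$.
\end{lemma}

\pf Both elements have order $n=|S|$. We can identify $V$ with $F_q$ so that $c$ is multiplication by a primitive $n$-th root of unity. In particular $p\nmid n$, and $p$ has order $e$ mod~$(n)$.

Muzychuk~\cite[Theorem~1.8]{Mu1} has proved the following: if a finite permutation group $L$ has a regular cyclic subgroup $C$, then there is a soluble subgroup of $L$ which contains $C$ and an $L$-conjugate of every regular cyclic subgroup of $L$. We apply this to $L=\langle c,x\rangle$ and $C=\langle c\rangle$, acting on $S$, and then pass to a Hall subgroup for the primes dividing $n$. After replacing $x$ with a conjugate, we may assume that $H=\langle c,x\rangle$ has order coprime to $p$. (This reduction, and the use of an invariant projection, come from Muzychuk's work on equivalence of cyclic codes~\cite{Mu2}.)

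Let $\pi$ be the permutation character of $H$ on $S$, and let $\beta$ be the Brauer character of $V$. Since $p\nmid|H|$, $\beta$ is an ordinary character. Since $V$ is a quotient of the permutation module $F_p^S$, every irreducible constituent of $\beta$ occurs in $\pi$. So do all the Galois conjugates of these constituents, because $\pi$ is rational. Let $\rho$ be the sum of the distinct irreducible characters obtained in this way.

The restriction $\beta|_C$ is a sum of faithful linear characters. The faithful linear characters of $C$ form a single Galois orbit, and $\pi|_C$ is the regular character. Hence $\rho|_C$ is the sum of all the faithful linear characters of $C$, each taken once. It follows that the sum $U$ of the corresponding eigenspaces of $c$ in ${\bf C}^S$ is $H$-invariant, and that the orthogonal projection onto $U$ commutes with $H$.

Identify $S$ with ${\bf Z}_n$ so that $c$ acts as $i\mapsto i+1$, and put $\zeta_n=\exp(2\pi\sqrt{-1}/n)$. By the usual formula for Ramanujan sums, the $(i,j)$ entry of this projection is
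\[\frac1n\sum_{l\in{\bf Z}_n^*}\zeta_n^{\,l(i-j)}=\frac{\phi(n)}{n}\cdot\frac{\mu(k)}{\phi(k)},\]
where $k$ is the additive order of $i-j$ and $\mu$ is the M\"obius function. Thus $H$ preserves the function $\omega(i,j)=\mu(k)/\phi(k)$ on pairs.

For each prime $r$ dividing $n$, let ${\cal P}_r$ be the partition of ${\bf Z}_n$ into cosets of its subgroup of order $r$. We show by induction on $r$ that $H$ preserves ${\cal P}_r$. Let $D\le{\bf Z}_n$ be generated by the elements of prime order less than $r$. By the induction hypothesis, $H$ preserves the partition into cosets of $D$.

Suppose that $\omega(i,j)=-1/(r-1)$. Then $k$ is square-free, with $\mu(k)=-1$ and $\phi(k)=r-1$, so no prime divisor of $k$ exceeds $r$. If $r$ divides $k$ then $\phi(k/r)=1$, and the condition $\mu(k)=-1$ gives $k=r$. If $r$ does not divide $k$ then $i-j\in D$. Consequently $i-j$ has order $r$ if and only if
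\[\omega(i,j)=-\frac{1}{r-1}\quad\hbox{and}\quad i-j\notin D.\]
Both conditions are $H$-invariant, which completes the induction.

The parts of ${\cal P}_r$ are therefore blocks of size $r$ for the regular cyclic group $\langle x\rangle$, so they are the orbits of $x_r=x^{n/r}$. They are also the orbits of $c^{n/r}$, which is multiplication by a non-trivial $r$-th root of unity, so the vectors in each part sum to $0$. Since $S$ spans $V$, we obtain
\[1+x_r+\cdots+x_r^{r-1}=0\quad\hbox{in }{\rm End}\,V.\]
As $r\ne p$, $x_r$ fixes no non-zero vector. This holds for every prime $r$ dividing $n$, so $\langle x\rangle$ acts faithfully on each of its irreducible submodules in $V$. The dimension of such a submodule is then the order $e$ of $p$ mod~$(n)$, so it is the whole of $V$. \qed

By Lemma~4.2 the characteristic polynomial of $x$ is irreducible of degree $e$, so it is the minimal polynomial of an element $s\in F_q^*$ of order $n$. Lemma~2.1 gives $\M(V,S,x)\cong\M_q(s)$, proving (a).

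Part (b) follows from Theorem~3.1(b) and Example~2.1: each Petrie dual has $q$ vertices, $qn/2$ edges and $qn/2p$ faces. When $q=2$ the graph is $K_2$, which embeds only in the sphere. \qed

\noindent{\bf Example 4.1.} In $F_{64}\cong F_4\otimes F_8$ the $21$st roots of unity are the tensors of rank $1$, so a vertex stabiliser of $P_{64}^{(21)}$ contains the insoluble group $GL_2(2)\times GL_3(2)$. By Theorem~4.1 this graph has just two orientably regular embeddings, forming a chiral pair, and no non-orientable regular embedding. The polynomial $(t+1)(t^2+t+1)(t^3+t+1)$ over $F_2$ gives a linear Cayley map which also has $64$ vertices and valency $21$, but is not a generalised Paley map. Thus Theorem~4.1 cannot be deduced from the order and valency alone.

\medskip

For many pairs, however, the order and valency do suffice, and the classification of finite simple groups is then not needed.

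\begin{prop}
Let $q=p^e$ and $n>1$ be an admissible pair, and suppose that $p$ has order $e$ modulo some prime power $k$ dividing $n$. Then every orientably regular embedding $\M$ of a graph of order $q$ and valency $n$ is a generalised Paley map.
\end{prop}

\pf The group $G=\Aut^+\M$ is the product of a Sylow $p$-subgroup and a vertex stabiliser $G_0\cong C_n$, so it is soluble (compare~\cite{DTL}). A normal subgroup of order coprime to $p$ lies in every vertex stabiliser, and is therefore trivial. Hence $Q=O_p(G)$ contains its centraliser. Thus $G_0$ acts faithfully on $Q$, and so, by coprimality, on $Q/\Phi(Q)$.

Since $k$ is a prime power, the subgroup of order $k$ in $G_0$ acts faithfully on some irreducible summand of this $G_0$-module. That summand has dimension at least $e$. As $|Q|\le q$, it follows that $Q$ is elementary abelian of order $q$, with $G_0$ acting irreducibly. Thus $G=QG_0$ is primitive and faithful on the vertices. By~\cite[Theorem~5.1]{JP}, the orientably regular maps with this property are the generalised Paley maps. \qed

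\noindent{\bf Remarks. 1.} Proposition~4.3 applies whenever $e$ is $1$ or a prime power, since $e$ is the least common multiple of the orders of $p$ modulo the prime powers dividing $n$. It also applies for all other $e$ if $(q-1)/(p-1)$ divides $n$: take $k$ to be a primitive prime divisor of $p^e-1$, given by Zsigmondy's Theorem, or $k=9$ if $q=64$. This proves~\cite[Theorem~4.1]{JP} without the classification of finite simple groups. We do not know such a proof of our Theorem~4.1 in general.

\smallskip

\noindent{\bf 2.} Feng, Hollmann, Li and Xiang~\cite{FHLX} have recently studied the linear groups preserving a multiplicative subgroup of a finite field, in order to classify the automorphism groups of irreducible cyclic codes. Lemma~4.2 concerns the same groups, but does not use their classification.

\section{Galois actions}

The absolute Galois group ${\rm Gal}\,\overline{\bf Q}$ acts on oriented maps through the associated Bely\u{\i} pairs. Jones~\cite[Theorem~6.1]{JP} showed that the generalised Paley maps for a given admissible pair form a single orbit, and found a field of definition for them. Combined with Theorem~4.1(a), this gives the following result.

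\begin{cor}
For every admissible pair $q=p^e$ and $n$, the orientably regular embeddings of $P_q^{(n)}$ form a single orbit of ${\rm Gal}\,\overline{\bf Q}$. They are defined over the subfield of ${\bf Q}(\zeta_n)$ fixed by $\zeta_n\mapsto\zeta_n^p$. \hfill$\square$
\end{cor}

\end{document}
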